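\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CC{{\mathcal C}}
\newcommand\duX{{\widehat{X}}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}

\begin{document}

\title{Characterizing Countable Subgroups\\ by a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Dikranjan and Kunen and
independently to Beiglb\"ock, Steineder, and Winkler, that countable
subgroups of infinite compact metrizable abelian groups have
characterizing sets. Apart from basic duality, the proof needs only
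the pigeonhole principle and a telescoping sum.
\end{abstract}

\section{Introduction}

All groups in this note are abelian and additive, and all group
topologies are Hausdorff. For $z$ in the circle $\T=\R/\Z$, let $\|z\|$
be the least absolute value of a real number representing $z$.
A \emph{character} of a compact group $X$ is a continuous homomorphism
$X\to\T$, and $\duX$ is the group of characters. A \emph{Bohr set} is a
subset of $\duX$ defined by finitely many conditions
$\|\varphi(x_j)\|\le\varepsilon$, where $x_j\in X$ and $\varepsilon>0$.

\begin{definition}
Let $X$ be a compact abelian group and let $B\subseteq\duX$ be countably
infinite. A point $x\in X$ belongs to $\CC_B(X)$ iff
$\{\varphi\in B:\|\varphi(x)\|>\varepsilon\}$ is finite for every
$\varepsilon>0$. We call $B$ a \emph{characterizing set} for the
subgroup $\CC_B(X)$.
\end{definition}

Listing $B$ without repetitions as $u_1,u_2,\ldots$ gives a
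characterizing sequence in the sense of \cite{DMT}: the subgroup
consists exactly of the points $x$ with $u_n(x)\to0$.

Countable subgroups of $\T$ were characterized by Borel \cite{Bor} and
by B\'\i r\'o, Deshouillers, and S\'os \cite{BDS}; see \cite[\S1.3]{DGT}
for the history. B\'\i r\'o \cite{Bir} treated finitely generated free
subgroups of other compact groups. The general result, which answered
a question from \cite{DMT}, was obtained by Dikranjan and Kunen
\cite[Theorem 1.4]{DK} and by Beiglb\"ock, Steineder, and Winkler
\cite[Theorem 3.1]{BSW}:

\begin{theorem}
\label{thm-main}
If $X$ is an infinite compact metrizable abelian group and $H\le X$ is
countable, then $H=\CC_B(X)$ for some countably infinite
$B\subseteq\duX$.
\end{theorem}

In \cite{DK}, $H$ is assumed to be countably infinite, which makes $X$
infinite. Here $H$ may also be finite.

The two proofs of the general case known to us, those of \cite{DK} and
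\cite{BSW}, share one plan. They start from Kronecker's approximation
theorem and then take three further steps:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[1.] The structure theorem for finitely generated abelian groups
is used to show that only finitely many points of $X$ are mapped near
$0$ by all members of a given Bohr set
(\cite[Lemma 2.5]{DK}, \cite[Lemma 3.4]{BSW}).
\item[2.] A metric on $X$ is used to enlarge these finite sets to open
sets whose lower limit is $H$
(\cite[Lemma 2.2]{DK}, \cite[Lemma 3.5]{BSW}).
\item[3.] Compactness is used to select, from each Bohr set, finitely
many characters which detect all points outside the corresponding open
set.
\end{itemize}
Each proof also needs a case distinction to obtain enough distinct
characters (\cite[Lemma 2.1]{DK}, \cite[Theorem 2.1]{BSW}).

The proof in Section \ref{sec-proofs} keeps a weak form of Kronecker's
theorem, but has none of these three steps and no cases. It rests on
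an analogue of binary expansion. Just as each positive multiple of
$2^m$ is a sum of distinct powers $2^n$ with $n\ge m$, each character
in the $m$th Bohr set is a finite sum of ``digits'', one from each of
certain finite sets $D_m,D_{m+1},\ldots$ (Lemma \ref{lemma-digits}).
If the digits are summably small at $x$, then the whole Bohr set is
small at $x$, and this puts $x$ in $H$ at once.

The ingredients have precedents. Lemma \ref{lemma-kron} is classical
(compare \cite{CR}), and versions of it occur in both earlier proofs.
Telescoping through finer and finer finite nets is Kolmogorov's
chaining. It is also the idea behind Grothendieck's theorem that a
compact set in a Banach space lies in the closed convex hull of a null
sequence \cite[Proposition 1.e.2]{LT}. Characters of the form $v+2^kd$
were used for $X=\T$ by Beiglb\"ock \cite[\S4]{Bei}. He combines them
with a structure theorem of B\'\i r\'o and S\'os \cite{BS} for finite
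Bohr sets, and with Steps 1--3, to get a stronger, summable
characterization. What seems to be new here is the observation that
chaining through nets which exhaust the countable group $\duX$ makes
Steps 1--3 unnecessary.

\section{The Proofs}
\label{sec-proofs}

We quote two textbook facts; see \cite[\S\S22--24]{HR}.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(A)] The characters of an infinite compact metrizable abelian
group separate its points and form a countably infinite group.
\item[(B)] Every character of a closed subgroup of $\T^m$ has the form
$(t_1,\ldots,t_m)\mapsto k_1t_1+\cdots+k_mt_m$ with
$k_1,\ldots,k_m\in\Z$.
\end{itemize}
Also, since $\|2z\|=2\|z\|$ whenever $\|z\|\le1/4$, we have for
$z\in\T$:
\[
\|2^kz\|\le 1/4\ \text{ for }k=0,\ldots,n
\quad\Longrightarrow\quad \|z\|\le2^{-n-2}. \tag{$*$}
\]

Fix $X$ and $H$ as in Theorem \ref{thm-main}. List $H$ as
$h_1,h_2,\ldots$, with repetitions allowed, and for $n\ge1$ put
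\[
U_n=\{\varphi\in\duX:\ \|\varphi(h_j)\|\le4^{-n}
\text{ for }j=1,\ldots,n\}.
\]
These sets are symmetric, contain $0$, and decrease with $n$. The first
of our two lemmas is the form of Kronecker's theorem that we need.

\begin{lemma}
\label{lemma-kron}
If $x\in X$ and $\|\varphi(x)\|\le1/4$ for all $\varphi\in U_m$, then
$x\in H$.
\end{lemma}
\begin{proof}
Let $L\le\T^{m+1}$ be the closure of the group of all vectors
$(\varphi(h_1),\ldots,\varphi(h_m),\varphi(x))$, $\varphi\in\duX$.
If $(0,\ldots,0,z)\in L$, then the hypothesis gives $\|z\|\le1/4$.
The same holds for every $2^kz$, so $z=0$ by $(*)$. Thus the compact
group $L$ projects injectively, hence homeomorphically, onto a closed
subgroup of $\T^m$, and the last coordinate is a character of that
subgroup. By (B), there are integers $k_j$ with
$\varphi(x)=\sum_jk_j\varphi(h_j)$ for all $\varphi\in\duX$.
By (A), $x=\sum_jk_jh_j\in H$.
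\end{proof}

\begin{lemma}
\label{lemma-digits}
Each $U_n$ is infinite. Moreover, there are finite sets $D_n$ with
$0\in D_n\subseteq U_n+U_n$ such that, for every $m\ge1$, each
$\varphi\in U_m$ is a finite sum $d_m+d_{m+1}+\cdots+d_N$ with
$d_n\in D_n$.
\end{lemma}
\begin{proof}
Cut $\T^n$ into finitely many boxes of side $4^{-n}$, and classify the
characters $\varphi$ by the box containing
$(\varphi(h_1),\ldots,\varphi(h_n))$. Two characters in one class differ
by an element of $U_n$, so a set $S_n$ of representatives is finite and
satisfies $S_n+U_n=\duX$. In particular, $U_n$ is infinite. Now add to
$S_n$ the character $0$ and the first $n$ terms of a fixed enumeration
of $\duX$, and let
\[
D_n=(S_{n+1}-S_n)\cap(U_n+U_n).
\]
Given $\varphi\in U_m$, fix $N\ge m$ with $\varphi\in S_{N+1}$. For
$m\le n\le N+1$, choose $s_n\in S_n$ with $\varphi-s_n\in U_n$, taking
$s_m=0$ and $s_{N+1}=\varphi$. Then
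\[
d_n=s_{n+1}-s_n=(\varphi-s_n)-(\varphi-s_{n+1})
\]
lies in $D_n$ for $m\le n\le N$, and $d_m+\cdots+d_N=\varphi$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main}}
Choose $v_n\in U_n$ successively so that the finite sets
\[
B_n=\{v_n+2^kd:\ d\in D_n,\ 0\le k\le n\}
\]
are pairwise disjoint. This is possible because $U_n$ is infinite and
only finitely many values of $v_n$ make $B_n$ meet an earlier set.
Note that $v_n\in B_n$, since $0\in D_n$. So $B=\bigcup_nB_n$ is
countably infinite, and $x\in\CC_B(X)$ iff
$\max_{b\in B_n}\|b(x)\|\to0$.

For $b\in B_n$ and $j\le n$, we have
$\|b(h_j)\|\le4^{-n}+2^n\cdot2\cdot4^{-n}\le3\cdot2^{-n}$.
Hence $H\subseteq\CC_B(X)$.

Conversely, let $x\in\CC_B(X)$, and fix $m\ge1$ such that
$\|b(x)\|\le1/8$ whenever $b\in B_n$ and $n\ge m$. Let $n\ge m$ and
$d\in D_n$. For $0\le k\le n$, the character $2^kd$ is a difference of
two members of $B_n$, so $\|2^kd(x)\|\le1/4$. By $(*)$,
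$\|d(x)\|\le2^{-n-2}$. Lemma \ref{lemma-digits} now gives
\[
\|\varphi(x)\|\le\sum_{n\ge m}2^{-n-2}\le1/4
\qquad\text{for all }\varphi\in U_m,
\]
and so $x\in H$ by Lemma \ref{lemma-kron}.
\end{proofof}

\end{document}
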